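# One quadratic form suffices: a short proof of the Fromm–Imkeller theorem on decoupling fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fromm and Imkeller proved that a multidimensional, fully coupled forward–backward SDE with random Lipschitz coefficients has a unique decoupling field on a maximal interval, and that its solutions are weakly differentiable in the initial value. We give a short, self-contained proof under the same hypotheses. All the estimates come from one pointwise inequality for the Itô drift of $k|x|^2-|y|^2$. Along a decoupling field this form is nonnegative and yields a supermartingale. This gives integrability, uniqueness and stability of trajectories on the whole interval at once. No equation is differentiated. The proof also gives an explicit rate in the blow-up criterion.

## 1. The theorem

### Setting

Let $(\Omega,\mathcal F,\mathbb P)$ be complete, let $\mathcal F_0$ contain the null sets, and let $W$ be a $d$-dimensional Brownian motion independent of $\mathcal F_0$. Put $\mathcal F_s=\mathcal F_0\vee\sigma(W_r:r\le s)$, assume $\mathcal F=\mathcal F_T$, and write $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$. Vectors and matrices carry the Euclidean norm. For a random function $g$ on $\mathbb R^n$, let $\operatorname{Lip}g$ be the least constant that is a.s. a Lipschitz constant of $g$.

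The coefficients $\mu,\sigma,f$ are progressively measurable functions of $(s,\omega)$ and $\theta=(x,y,z)\in\mathbb R^n\times\mathbb R^m\times\mathbb R^{m\times d}$. They take values in $\mathbb R^n$, $\mathbb R^{n\times d}$ and $\mathbb R^m$. The terminal function $\xi:\Omega\times\mathbb R^n\to\mathbb R^m$ is measurable. As in [FI], we assume:

**(H)** $\mu,\sigma,f$ are uniformly Lipschitz in $\theta$ and bounded at $\theta=0$. Moreover, $\xi(0)$ is bounded and $\operatorname{Lip}\xi<1/\ell$, where $\ell$ is the Lipschitz constant of $\sigma$ in $z$ and $1/0=\infty$.

Fix $L\ge1$ strictly larger than the Lipschitz constants of $\mu,\sigma,f$.

A *trajectory* on $[a,b]$ is a progressive process $\Theta=(X,Y,Z)$ satisfying
$$
dX_s=\mu(s,\Theta_s)\,ds+\sigma(s,\Theta_s)\,dW_s,\qquad dY_s=f(s,\Theta_s)\,ds+Z_s\,dW_s .
$$
The integrals must be well defined, but **no moment condition is imposed**. We identify two trajectories if their $(X,Y)$ are modifications of each other and their $Z$ agree $ds\otimes\mathbb P$-a.e. In particular, $X$ and $Y$ may be taken continuous.

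Let $u:[t,T]\times\Omega\times\mathbb R^n\to\mathbb R^m$. A *$u$-trajectory* is a trajectory with $Y_s=u(s,X_s)$ a.s. for every $s$. We call $u$ a *decoupling field* on $[t,T]$ if $u(T)=\xi$ and, for every $[a,b]\subseteq[t,T]$ and every $\mathcal F_a$-measurable $\chi$, there is a $u$-trajectory on $[a,b]$ with $X_a=\chi$. Two fields are identified if, for each $s$, they agree a.s. as functions of $x$.

A decoupling field is *weakly regular* if
$$
\sup_s\operatorname{Lip}u(s)<1/\ell,\qquad \sup_s\|u(s,0)\|_\infty<\infty .
$$
For a triple of processes on $[a,b]$, put
$$
[\Theta]=\sup_{s\in[a,b]}\big\|\mathbb E_a(|X_s|^2+|Y_s|^2)\big\|_\infty+\Big\|\mathbb E_a\int_a^b|Z_s|^2ds\Big\|_\infty .
$$
A weakly regular field is *strongly regular* if the following hold on every $[a,b]\subseteq[t,T]$.

* **(R1)** For every $x\in\mathbb R^n$, the $u$-trajectory $\Theta^x$ with $X_a=x$ is unique, and $[\Theta^x]<\infty$.
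* **(R2)** These trajectories have versions that are measurable in $(x,s,\omega)$ and weakly differentiable in $x$ for a.e. $(s,\omega)$, with
$$\operatorname*{ess\,sup}_x\ \sup_{|v|=1}\ [(\partial_x\Theta^x)v]<\infty .$$
* **(R3)** For every fixed $s$, the maps $x\mapsto X^x_s$ and $x\mapsto Y_s^x$ are a.s. weakly differentiable, with the derivatives in (R2).

Conditions (R1) and (R2) are the definition in [FI]. Later work, such as [AEFR], also requires differentiability at each fixed time, so we include (R3).

The *maximal interval* $I_{\max}$ is the union of all $[t,T]\subseteq[0,T]$ that carry a weakly regular decoupling field. On a half-open interval, each notion above is required on every subinterval $[t,T]$.

**Theorem.** *Assume (H).*

**(a)** *There is a unique weakly regular decoupling field $u$ on $I_{\max}$, and it is strongly regular. Either $I_{\max}=[0,T]$, or $I_{\max}=(t_{\min},T]$ with $0\le t_{\min}<T$.*

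**(b)** *In the second case, for all $t\in I_{\max}$ and $0<\kappa<\ell^{-2}$,*
$$
(\operatorname{Lip}u(t))^2\ \ge\ \kappa-\frac{6L^2(1+\kappa)^3}{1-\kappa\ell^2}\,(t-t_{\min}).
$$
*In particular, $\operatorname{Lip}u(t)\to1/\ell$ as $t\downarrow t_{\min}$.*

Part (a) is the main theorem of Fromm and Imkeller [FI, Theorem 2]. The limit in (b) is their Lemma 13.

### Previous proofs

Short-time solvability by contraction goes back to Antonelli [A] and Pardoux–Tang [PT]; see [Z, §8.2] for a textbook account. Ma, Wu, Zhang and Zhang [MWZZ] introduced decoupling fields and patched square-integrable solutions along a partition. Recent work still obtains global estimates by such patching [Zh, §4].

To my knowledge, the existing proofs of all of (a) are that of [FI] and its expanded form in Fromm's thesis [F]. The path-dependent version in [HRT, Proposition 4.6] refers back to [FI]. The proof in [FI] develops a calculus of weak derivatives, including a chain rule based on the Ambrosio–Dal Maso theorem. It then differentiates the Picard iterates, passes to the limit, and propagates regularity from one short interval to the next.

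One could try to shorten this by combining the textbook local theorem, patching, and the criterion of Xie and Zhang [XZ], which deduces Sobolev differentiability from moment bounds on increments. Three tasks would remain besides the contraction itself:

* keeping the Lipschitz constant of the local field below $1/\ell$;
* proving uniqueness among trajectories with no integrability;
* propagating conditional estimates along a partition.

### What is new

We obtain the contraction and settle these three tasks with one elementary inequality, Lemma 1, used twice. The main point is Lemma 2: *along a weakly regular field, the indefinite form $\kappa|x|^2-|y|^2$ is a positive Lyapunov function on an interval of any length.* The regularity proof therefore does not depend on how the field was constructed.

| Task | In [FI] | Here |
|---|---|---|
| Contraction | separate forward and backward estimates | Lemma 3 |
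| Lipschitz constant below $1/\ell$ | two further rounds of estimates on differentiated iterates | Lemma 3 again |
| $Y_s=u(s,X_s)$ | product decomposition of $\Omega$ | comparison with rational initial points |
| Uniqueness without moments | stopped equations with terminal function $u(\tau,\cdot)$ | Lemma 2 |
| Global moment bounds | induction over short intervals | Lemma 2 again |
| Weak differentiability | Lemmas 3–10 and differentiated iterates | difference quotients and Fatou's lemma |

The explicit bound in (b), which I have not seen elsewhere, is a by-product.

Several ingredients are borrowed. Time-dependent indefinite quadratic forms appear as Yong's "bridges" [Y], and exponential weights appear in [PT]. Describing cones by quadratic forms is classical in hyperbolic dynamics [Le]. Passing from increments to weak derivatives is the idea of [XZ]; we prove the simple case we need. The Picard iteration, the concatenation of fields and the backward induction for uniqueness of the field are standard [MWZZ, FI].

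We assume no result about SDEs, BSDEs or FBSDEs in the proof. We use basic Itô calculus, martingale representation, Banach's fixed point theorem and textbook real analysis.

## 2. One inequality, used twice

Fix $\kappa$ with $0<\kappa<\ell^{-2}$, and set
$$
\varepsilon=\frac{1-\kappa\ell^2}{3},\qquad A=\frac{(1+\kappa)^2L^2}{\varepsilon},\qquad \lambda=2A(1+\kappa)=\frac{6L^2(1+\kappa)^3}{1-\kappa\ell^2}.
$$
For $\theta=(x,y,z)$, write $p=(x,y)$ and
$$\|\theta\|^2=A|p|^2+|z|^2\ \ge\ |\theta|^2 .$$
In this section the dimension of $x$ is arbitrary.

Let $\theta$ and $\bar\theta$ be progressive processes on $[a,b]$. We say that $\theta$ is *driven by* $\bar\theta$ if $x,y$ are Itô processes with
$$
dx=\alpha\,ds+\beta\,dW,\qquad dy=\gamma\,ds+z\,dW,
$$
where, $ds\otimes\mathbb P$-a.e.,
$$
|\alpha|,|\gamma|\le L|\bar\theta|,\qquad |\beta|\le L|\bar p|+\ell|\bar z| .
$$
If $\bar\theta=\theta$, we call $\theta$ *self-driven*. We need two examples.

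**Differences.** By (H), the difference of two trajectories is self-driven.

**Trajectories with an extra constant coordinate.** Let $0\le K_0<K$ and $B\ge0$. For all sufficiently large $M$, Cauchy–Schwarz gives
$$
K_0|w|+B\le\big(K_0^2+B^2/M^2\big)^{1/2}\,|(w,M)|\le K\,|(w,M)|\quad\text{for every vector }w. \tag{1}
$$
Apply this to the linear growth bounds of the coefficients, with $K=L$. It shows that, for large $M$ and every trajectory $\Theta$, the process
$$\widehat\Theta=((X,M),Y,Z)$$
is self-driven. Likewise, if $\operatorname{Lip}g\le K_0<K$ and $|g(0)|\le B$, then $|g(x)|\le K|(x,M)|$ for large $M$. Growth estimates will thus be special cases of difference estimates.

**Lemma 1.** *If $\theta$ is driven by $\bar\theta$ and $0\le k\le\kappa$, then the Itô drift of $k|x|^2-|y|^2$ satisfies*
$$
D_k:=k|\beta|^2+2k\,x\cdot\alpha-2y\cdot\gamma-|z|^2\ \le\ (1-\varepsilon)\|\bar\theta\|^2-\|\theta\|^2+2A|p|^2 .
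$$

*Proof.* By Cauchy–Schwarz,
$$
k|\beta|^2\le\kappa\big(L|\bar p|+\ell|\bar z|\big)^2\le(\varepsilon+\kappa\ell^2)\Big(\frac{\kappa L^2}{\varepsilon}|\bar p|^2+|\bar z|^2\Big)\le(1-2\varepsilon)\|\bar\theta\|^2 .
$$
By Young's inequality,
$$
2k\,x\cdot\alpha-2y\cdot\gamma\le2(1+\kappa)L\,|p|\,|\bar\theta|\le\varepsilon\|\bar\theta\|^2+A|p|^2 .
$$
Add these two inequalities to the identity $-|z|^2=A|p|^2-\|\theta\|^2$. ∎

The first application assumes $|y|\le K|x|$ at all times. It needs neither a short interval nor integrability.

**Lemma 2.** *Let $\theta$ be self-driven on $[a,b]\subseteq[0,T]$. Suppose $|y_s|\le K|x_s|$ a.s. for every $s$, where $K^2<\kappa$. Then there is a constant $C=C(L,\ell,K,\kappa,T)$ such that*
$$
\mathbb E_a\Big[|p_s|^2+\int_a^s|z_r|^2dr\Big]\le C|x_a|^2,\qquad s\in[a,b].
$$

*Proof.* The process $V=\kappa|x|^2-|y|^2$ satisfies $V\ge c|p|^2$, where $c=(\kappa-K^2)/(1+K^2)>0$. By Lemma 1, its drift is at most $\rho V-\varepsilon|z|^2$, where $\rho=2A/c$. Hence the nonnegative process
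$$
U_s=e^{-\rho(s-a)}V_s+\varepsilon\int_a^se^{-\rho(r-a)}|z_r|^2dr
$$
is at most $V_a$ plus a continuous local martingale that vanishes at $a$. Localization and Fatou's lemma give $\mathbb E_aU_s\le V_a\le\kappa|x_a|^2$. Take $C=\kappa e^{\rho T}/\min(c,\varepsilon)$. ∎

The second application assumes $|y|\le K|x|$ only at the final time. Let $\mathbb H^2$ be the Hilbert space of progressive processes on $[a,b]$ with $\mathbb E\int_a^b|\theta_s|^2ds<\infty$. Put
$$
N(\theta)=\mathbb E_a\int_a^be^{2A(s-a)}\|\theta_s\|^2ds .
$$
Then $(\mathbb E N(\cdot))^{1/2}$ is an equivalent norm on $\mathbb H^2$.

**Lemma 3.** *Let $\theta\in\mathbb H^2$ be driven by $\bar\theta\in\mathbb H^2$, with $p_a\in L^2$. Suppose that $|y_b|\le K|x_b|$ and $\lambda(b-a)\le\kappa-K^2$. Then, a.s.,*
$$
|y_a|^2+N(\theta)\ \le\ \kappa|x_a|^2+(1-\varepsilon)N(\bar\theta). \tag{2}
$$

*Proof.* Let $k_s=\kappa-\lambda(s-a)\in[K^2,\kappa]$ and
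$$V_s=e^{2A(s-a)}\big(k_s|x_s|^2-|y_s|^2\big).$$
Note that $2Ak_s-\lambda\le-2A$. By Lemma 1, the drift of $V$ divided by $e^{2A(s-a)}$ is
$$
(2Ak_s-\lambda)|x|^2-2A|y|^2+D_{k_s}\ \le\ (1-\varepsilon)\|\bar\theta\|^2-\|\theta\|^2 .
$$
Doob's inequality gives $\sup_s|p_s|\in L^2$. So localization and dominated convergence yield
$$\mathbb E_aV_b\le V_a+(1-\varepsilon)N(\bar\theta)-N(\theta).$$
Finally, $V_b\ge0$ and $V_a=\kappa|x_a|^2-|y_a|^2$. ∎

## 3. The local field

With $x_a=0$, inequality (2) is a contraction estimate. With $\bar\theta=\theta$, it says that $|y_a|\le\sqrt\kappa\,|x_a|$. These two readings give the local theory.

**Proposition 4.** *Let $g$ be $\mathcal F_b\otimes\mathcal B(\mathbb R^n)$-measurable, with $g(0)$ bounded and $\operatorname{Lip}g<K<\sqrt\kappa<1/\ell$. Put*
$$h=(\kappa-K^2)/\lambda,\qquad J=[\max(b-h,0),\,b].$$

1. *For $a\in J$ and $\chi\in L^2(\mathcal F_a)$, there is exactly one trajectory $\Theta^{a,\chi}\in\mathbb H^2$ on $[a,b]$ with $X_a=\chi$ and $Y_b=g(X_b)$.*
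2. *There is a weakly regular decoupling field $v$ on $J$ with terminal function $v(b)=g$.*

*Proof.* (1) The case $a=b$ is trivial, so let $a<b$. Given $\bar\Theta\in\mathbb H^2$, define $\Phi(\bar\Theta)=(X,Y,Z)\in\mathbb H^2$ by
$$
X_s=\chi+\int_a^s\mu(r,\bar\Theta_r)\,dr+\int_a^s\sigma(r,\bar\Theta_r)\,dW_r,
$$
$$
Y_s=g(X_b)-\int_s^bf(r,\bar\Theta_r)\,dr-\int_s^bZ_r\,dW_r .
$$
Here $Y_a$ and $Z$ are determined by the unique martingale representation
$$g(X_b)-\int_a^bf(r,\bar\Theta_r)\,dr=Y_a+\int_a^bZ_r\,dW_r .$$
(Representation holds in our filtration because products of bounded $\mathcal F_0$-measurable variables and bounded functionals of $W$ span a dense subspace of $L^2$.) The fixed points of $\Phi$ are exactly the trajectories sought.

The difference $\Phi(\bar\Theta)-\Phi(\bar\Theta')$ is driven by $\bar\Theta-\bar\Theta'$. It has $x_a=0$ and $|y_b|\le K|x_b|$. By (2),
$$
\mathbb E N\big(\Phi(\bar\Theta)-\Phi(\bar\Theta')\big)\le(1-\varepsilon)\,\mathbb E N(\bar\Theta-\bar\Theta').
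$$
Banach's theorem gives a unique fixed point.

(2) Apply Lemma 3 to the self-driven processes $\Theta^{a,\chi}-\Theta^{a,\chi'}$ and $\widehat\Theta^{a,0}$. With $M$ independent of $a$, we obtain
$$
|Y_a^{a,\chi}-Y_a^{a,\chi'}|\le\sqrt\kappa\,|\chi-\chi'|,\qquad |Y_a^{a,0}|\le\sqrt\kappa\,M\qquad\text{a.s.} \tag{3}
$$
Outside one null set, $q\mapsto Y_a^{a,q}$ is therefore $\sqrt\kappa$-Lipschitz on $\mathbb Q^n$. Let $v(a,\cdot)$ be its continuous extension, set to zero on that null set. Then $v(b)=g$, $\operatorname{Lip}v(a)\le\sqrt\kappa<1/\ell$, and $|v(a,0)|\le\sqrt\kappa M$.

By (3), almost surely,
$$|Y_a^{a,\chi}-v(a,q)|\le\sqrt\kappa\,|\chi-q|\quad\text{for all }q\in\mathbb Q^n.$$
Letting $q\to\chi(\omega)$ gives $Y_a^{a,\chi}=v(a,\chi)$. By part 1, the restriction of $\Theta=\Theta^{a,\chi}$ to $[s,b]$ is $\Theta^{s,X_s}$. Hence $Y_s=v(s,X_s)$ for every $s$, so $\Theta^{a,\chi}$ is a $v$-trajectory.

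For an arbitrary $\mathcal F_a$-measurable $\chi$, let $\Omega_j=\{j\le|\chi|<j+1\}$. These sets lie in $\mathcal F_a$, so their indicators commute with stochastic integrals on $[a,b]$. Thus
$$\sum_{j\ge0}\mathbf 1_{\Omega_j}\Theta^{a,\chi\mathbf 1_{\Omega_j}}$$
is a $v$-trajectory starting from $\chi$. Restricting it gives trajectories with any earlier final time. ∎

If $u$ is a weakly regular field, then $g=u(b)$ has the measurability required in Proposition 4. Indeed, $u(b,x)$ is a.s. the value $Y_b$ of a trajectory started at $(b,x)$, so it is $\mathcal F_b$-measurable. After a change on one null set it is continuous in $x$, hence jointly measurable.

## 4. Proof of the theorem

### Step 1. Every weakly regular field satisfies (R1)

Let $u$ be weakly regular on $[t,T]$. Choose $K$ and $\kappa$ with
$$\sup_s\operatorname{Lip}u(s)<K<\sqrt\kappa<1/\ell .$$
Let $\Theta,\Theta'$ be any $u$-trajectories on any $[a,b]\subseteq[t,T]$, starting from $x,x'\in\mathbb R^n$. Lemma 2 applies to $\Theta-\Theta'$. By (1), it also applies to $\widehat\Theta$ for a suitable $M$. For every $s\in[a,b]$ we get
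$$
\mathbb E_a\Big[|X_s-X_s'|^2+|Y_s-Y_s'|^2+\int_a^s|Z_r-Z'_r|^2dr\Big]\le C|x-x'|^2, \tag{4}
$$
$$
\mathbb E_a\Big[|X_s|^2+|Y_s|^2+\int_a^s|Z_r|^2dr\Big]\le C(|x|^2+M^2). \tag{5}
$$
Taking $x=x'$ in (4) gives uniqueness, and (5) gives $[\Theta^x]<\infty$.

### Step 2. Estimates (4) and (5) imply (R2) and (R3)

*A measurable version.* Fix a version of $\Theta^q$ for each dyadic point $q$. Put $x_j=2^{-j}\lfloor2^jx\rfloor$, coordinatewise. Then $\Theta_s^{x_j}(\omega)$ is measurable for the product of the Borel and progressive $\sigma$-fields.

Fix $x$. Since $\sum_j|x_j-x|^2<\infty$, summing (4) over $j$ shows that
$$(X^{x_j}_s,Y^{x_j}_s)\to(X_s^x,Y_s^x)\ \text{ a.s. for every }s,\qquad Z^{x_j}\to Z^x\ \ ds\otimes\mathbb P\text{-a.e.}$$
Redefine each scalar component of $\Theta^x$ as this limit where it exists in $\mathbb R$, and as $0$ elsewhere. The result is jointly measurable, and it is a progressive version of $\Theta^x$ for every $x$.

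*The candidate derivative.* For a function $F$ on $\mathbb R^n$, write
$$Q_j^iF(x)=j\,\big(F(x+e_i/j)-F(x)\big).$$
Define each scalar component of $\partial_i\Theta$ as the limit of the corresponding component of $Q^i_j\Theta$ where it exists in $\mathbb R$, and as $0$ elsewhere. This is jointly measurable. By (4) and Fatou's lemma, for **every** $x$ and $s$,
$$
\mathbb E_a\Big[|\partial_iX^x_s|^2+|\partial_iY^x_s|^2+\int_a^s|\partial_iZ^x_r|^2dr\Big]\le C .
$$
Hence $[(\partial_x\Theta^x)v]\le2nC$ for all $x$ and all unit vectors $v$.

*It is the weak derivative.* We use the classical difference quotient criterion.

> Let $F\in L^2_{\rm loc}(\mathbb R^n)$. Suppose that $\liminf_j\int_B|Q^i_jF|^2dx<\infty$ for every ball $B$ centred at $0$ with integer radius. Then $F$ has a weak $i$-th derivative $G\in L^2_{\rm loc}$, and $Q_j^iF\to G$ a.e.

We recall the reason. A subsequence of $Q^i_jF$ converges weakly in $L^2(B)$. Its limit is the weak derivative on $B$, because $\int\varphi\, Q^i_jF\to-\int F\,\partial_i\varphi$ for $\varphi\in C_c^\infty(B)$. Then $Q^i_jF(x)=j\int_0^{1/j}G(x+re_i)\,dr$ for a.e. $x$. Lebesgue's differentiation theorem on lines gives the convergence a.e.

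Now fix $s$, and let $F$ be a scalar component of $x\mapsto(X^x_s,Y^x_s)$. By (5), (4), Fubini and Fatou,
$$
\mathbb E\int_B|F|^2dx<\infty,\qquad \mathbb E\liminf_j\int_B|Q_j^iF|^2dx\le C|B| .
$$
So the criterion applies almost surely, and it identifies our candidate as the weak derivative. This proves (R3). The same argument, with $ds\otimes\mathbb P$ in place of $\mathbb P$, applies to every component of $\Theta$ and proves (R2).

Thus every weakly regular field is strongly regular.

### Step 3. Uniqueness of the field

Let $u,u'$ be weakly regular on $[t,T]$. Choose $K,\kappa$ as in Step 1 for both fields, and let $h=(\kappa-K^2)/\lambda$.

Suppose $u(b)=u'(b)$, and let $a\in[t,b]$ with $b-a\le h$. Take a $u$-trajectory and a $u'$-trajectory on $[a,b]$ starting from the same point $x$. They lie in $\mathbb H^2$ by (5), and they satisfy the same terminal condition. By Proposition 4 they coincide, so $u(a,x)=u'(a,x)$ a.s. Taking rational $x$ and using continuity gives $u(a)=u'(a)$.

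Starting at $b=T$, finitely many such steps cover $[t,T]$.

### Step 4. The maximal interval

By (H), $T\in I_{\max}$. By Step 3, the weakly regular fields on the intervals $[t,T]$, $t\in I_{\max}$, agree on overlaps. They therefore define a unique weakly regular field $u$ on $I_{\max}$. It is strongly regular by Steps 1 and 2.

Let $b\in I_{\max}$, and choose any $K,\kappa$ with $\operatorname{Lip}u(b)<K<\sqrt\kappa<1/\ell$. Proposition 4, with $g=u(b)$, gives a field $v$ on $[\max(b-h,0),b]$.

The field equal to $v$ up to time $b$ and to $u$ afterwards is a weakly regular decoupling field. Indeed, to cross time $b$, follow a $v$-trajectory up to $b$ and then a $u$-trajectory started from $X_b$. The two values of $Y_b$ agree because $v(b)=u(b)$. Hence
$$
b\in I_{\max}\quad\Longrightarrow\quad\max\Big(b-\frac{\kappa-K^2}{\lambda},\,0\Big)\in I_{\max}. \tag{6}
$$
So the interval $I_{\max}$ cannot have a positive least element. It is therefore $[0,T]$, or $(t_{\min},T]$ with $0\le t_{\min}<T$. This proves (a).

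In the second case, (6) forces $b-(\kappa-K^2)/\lambda>t_{\min}$, that is,
$$K^2>\kappa-\lambda(b-t_{\min}).$$
Letting $K\downarrow\operatorname{Lip}u(b)$ proves the inequality in (b) when $\kappa>(\operatorname{Lip}u(b))^2$. For the remaining $\kappa$ it is trivial. Finally, let $b\downarrow t_{\min}$ and then $\kappa\uparrow\ell^{-2}$. Since $\operatorname{Lip}u(b)<1/\ell$, the stated limit follows. ∎

## 5. The rate in (b)

Suppose $\ell>0$ and $I_{\max}=(t_{\min},T]$. Put $\delta=\ell^{-2}-(\operatorname{Lip}u(t))^2$. Choosing $\kappa=\ell^{-2}-\delta/2$ in (b) gives
$$
\delta^2\le24L^2\ell^{-2}(1+\ell^{-2})^3\,(t-t_{\min}).
$$
Hence $1/\ell-\operatorname{Lip}u(t)=O(\sqrt{t-t_{\min}})$.

The exponent $1/2$ is optimal. Take $n=m=d=1$, $T=1$, and
$$\mu=0,\qquad \sigma=x+z,\qquad f=-z,\qquad \xi(x)=x/2,$$
so that $\ell=1$. Let $\phi(r)=r-1-\log r$ and $t_*=1-\phi(1/2)\in(0,1)$. For $t\in(t_*,1]$, define $r(t)\in[1/2,1)$ by $\phi(r(t))=t-t_*$. Then $r'=-r/(1-r)$, and
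$$
dX=\frac{X}{1-r}\,dW,\qquad Y=rX,\qquad Z=\frac{rX}{1-r}
$$
defines a trajectory from any initial value. So $u(t,x)=r(t)x$ is the weakly regular field on $(t_*,1]$. Since $r(t)\to1$ as $t\downarrow t_*$, uniqueness gives $I_{\max}=(t_*,1]$. Expanding $\phi$ at $1$ gives
$$1-\operatorname{Lip}u(t)\sim\sqrt{2(t-t_*)}.$$
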